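\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\ha{\mathcal{A}}
\def\hl{\mathcal{L}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\B{\mathbf{B}}
\def\I{\mathbf{I}}
\def\J{\mathbf{J}}
\def\E{\mathbb{E}}

\begin{document}
\title{\bf\Large The optimal exponent in a maximum degree theorem for intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\hf$ of $k$-subsets of $\{1,\ldots,n\}$ let $\varrho(\hf)$ be its maximum degree divided by $|\hf|$. Frankl and Wang proved that an intersecting family with at least $2^dd^{2d+1}\binom{n-d-1}{k-d-1}$ members satisfies $\varrho(\hf)>1/d$, provided that $n\geq 4(d-1)dk$. We determine the best possible coefficient in this statement up to a factor $d^{o(d)}$, for every range of $n/k$. With no condition on $n$ it is $d^{(1/2+o(1))d}$. For $n\geq d^\gamma k$ it is $d^{(\varphi(\gamma)+o(1))d}$, where $\varphi(\gamma)=\frac12(\gamma-\sqrt{\gamma^2-1})$. In the range of Frankl and Wang this replaces the exponent $2d$ by $(0.133\ldots)d$. We also show that the coefficient drops to at most $(1+o(1))d^2$ once $\log (n/k)$ is much larger than $\log^2d$, which is sharp for prime powers $d$. The proofs use a weighted form of shifting ad extremis, the spread lemma and entropy.
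\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $\binom{[n]}{k}$ be the set of its $k$-element subsets. A non-empty family of sets is {\it intersecting} if any two of its members, equal or not, have a common element. The study of such families began with the following result.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{EKR}]
If $n\geq 2k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $|\hf|\leq\binom{n-1}{k-1}$.
\end{thm}

The bound is attained by the family of all $k$-sets through a fixed point. We are interested in families in which no point is popular. Put
\[
\varrho(\hf)=\max_{v\in[n]}\frac{|\{F\in\hf\colon v\in F\}|}{|\hf|}.
\]
By averaging, $\varrho(\hf)\geq k/n$. Throughout the paper $k>d\geq2$ are integers, logarithms are natural, and
\[
p=\frac kn,\qquad \Lambda=\binom{n-d-1}{k-d-1}.
\]

\begin{example}\label{ex-plane}
Let $d$ be a prime power and $n\geq 2dk$. Fix a projective plane of order $d$ with point set $Y\subset[n]$, and let $\hf$ consist of the $k$-sets whose intersection with $Y$ is a line. Then $\hf$ is intersecting, $\varrho(\hf)=\frac{d+1}{d^2+d+1}<\frac1d$ and
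\[
|\hf|=(d^2+d+1)\binom{n-d^2-d-1}{k-d-1}=(1-O(d^2p))(d^2+d+1)\Lambda.
\]
\end{example}

Intersecting families with bounded $\varrho$ were investigated by Frankl \cite{F78}, F\"uredi \cite{Fu} and Frankl and F\"uredi \cite{FF} for $n$ very large in terms of $k$, and projective planes play a central role there. The junta theorem of Dinur and Friedgut \cite{DF} reaches $n$ linear in $k$, with very large constants. Frankl and Wang obtained an explicit statement.

\begin{thm}[\cite{FW}]\label{thm-FW}
Let $n\geq4(d-1)dk$. Every intersecting $\hf\subset\binom{[n]}{k}$ with $|\hf|\geq 2^dd^{2d+1}\Lambda$ satisfies $\varrho(\hf)>\frac1d$.
\end{thm}

We know of no later improvement for general $d$; see \cite{HLLW} for recent work on the particular ratio $3/7$. Theorem \ref{thm-FW} and Example \ref{ex-plane} leave the correct coefficient of $\Lambda$ anywhere between about $d^2$ and about $d^{2d}$. It turns out that the answer depends on $n/k$ through the decreasing function
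\[
\varphi(\gamma)=\frac{\gamma-\sqrt{\gamma^2-1}}{2},\qquad \gamma\geq1.
\]
Here is our main result.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $k>d\geq C$, $\gamma\geq1$ and $n\geq d^\gamma k$, and put $\varepsilon_d=C\sqrt{\log\log d/\log d}$. If $\hf\subset\binom{[n]}{k}$ is intersecting and
\[
|\hf|\geq d^{(\varphi(\gamma)+\varepsilon_d)d}\binom{n-d-1}{k-d-1},
\]
then $\varrho(\hf)>\frac1d$.
\end{thm}

For $n<dk$ the conclusion holds by averaging, so the case $\gamma=1$ covers all $n$. The next theorem shows that $\varphi(\gamma)$ is best possible for every $\gamma$.

\begin{thm}\label{lower}
Fix $\gamma\geq1$ and $\varepsilon>0$. If $d\geq d_0(\gamma,\varepsilon)$, $k\geq d\log d$ and $2dk\leq n\leq5d^\gamma k$, then there is an intersecting $\hf\subset\binom{[n]}{k}$ with $\varrho(\hf)\leq\frac1d$ and $|\hf|\geq d^{(\varphi(\gamma)-\varepsilon)d}\Lambda$.
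\end{thm}

Let $c(d,x)$ be the supremum of $|\hf|/\Lambda$ over all $k>d$, all $n\geq xk$ and all intersecting $\hf\subset\binom{[n]}{k}$ with $\varrho(\hf)\leq\frac1d$. The two theorems give the following.

\begin{cor}
For fixed $\gamma\geq1$ and $d\to\infty$ we have $c(d,d^\gamma)=d^{(\varphi(\gamma)+o(1))d}$. Moreover,
\[
c(d,1)=d^{(1/2+o(1))d}\quad\text{and}\quad c(d,4(d-1)d)=d^{(1-\sqrt3/2+o(1))d}.
\]
\end{cor}

Thus Example \ref{ex-plane} is very far from optimal whenever $n/k$ is polynomial in $d$ and $k$ is large. For quasi-polynomial $n/k$ it is asymptotically optimal.

\begin{thm}\label{quasi}
There is an absolute constant $C$ with the following property. Let $k>d\geq C$ and $\log(n/k)\geq C\log^2d$. If $\hf\subset\binom{[n]}{k}$ is intersecting and
\[
|\hf|>\left(1+\frac Cd+\frac{C\log^2d}{\log(n/k)}\right)d^2\binom{n-d-1}{k-d-1},
\]
then $\varrho(\hf)>\frac1d$.
\end{thm}

Theorem \ref{main} also applies to {\it regular} intersecting families, those with all degrees equal, which were studied in \cite{IK}. Kupavskii and Zakharov \cite{KZ} bounded their density in $\binom{[n]}k$ by $\exp(-\Omega(n/k))$ for $k<cn/\log n$; see \cite{KLM} for an extension. For such a family $k>n/k$, so we may take $d=\lfloor n/k\rfloor$ and $\gamma=1$. Together with \eqref{binom} below this gives the next statement.

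\begin{cor}\label{regular}
As $n/k\to\infty$, every regular intersecting $\hf\subset\binom{[n]}{k}$ satisfies
$|\hf|\leq\exp\left(-\left(\frac12-o(1)\right)\frac nk\log\frac nk\right)\binom nk$.
\end{cor}

We now collect the tools used in the proofs. From $\Lambda/\binom nk=\binom k{d+1}/\binom n{d+1}$ we get
\begin{align}\label{binom}
(p/e)^{d+1}\binom nk\leq\Lambda\leq p^{d+1}\binom nk.
\end{align}

Random sets are printed in boldface. The {\it support} of $\F$ is the family of values that it takes with positive probability, and $\F$ is {\it intersecting} if its support is. Put $\varrho(\F)=\max_v\Pr(v\in\F)$. If $\F$ is intersecting and $A$ is in its support, then
\begin{align}\label{basic}
1\leq\E|\F\cap A|=\sum_{v\in A}\Pr(v\in\F)\leq|A|\varrho(\F).
\end{align}

Let $\F$ be a random subset of a finite set $Y$, with $x_v=\Pr(v\in\F)$ and $r=\E|\F|$. We write $H(\F)$ for its entropy and $K(\F)$ for its relative entropy with respect to the measure $\mu(A)=p^{|A|}(1-p)^{|Y\setminus A|}$, that is,
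\begin{align}\label{defK}
K(\F)=\sum_A\Pr(\F=A)\log\frac{\Pr(\F=A)}{\mu(A)}=r\log\frac1p+(|Y|-r)\log\frac1{1-p}-H(\F).
\end{align}
Subadditivity of entropy gives the standard bounds
\begin{align}\label{entropy}
H(\F)\leq r\log\frac{e|Y|}{r},\qquad K(\F)\geq\sum_{v\colon x_v>p}\frac{(x_v-p)^2}{2x_v}\geq0.
\end{align}

We call $\F$ {\it $R$-spread} if $\Pr(T\subset\F)\leq R^{-|T|}$ for every set $T$.

\vspace{6pt}
{\noindent\bf Spread Lemma (\cite{FKNP}, sharpening \cite{ALWZ}).} There is an absolute constant $C_0$ such that if $|Y|\leq m$, $m\geq2$, and a random subset of $Y$ is $(C_0\log m)$-spread, then more than half of all subsets of $Y$ contain a member of its support.
\vspace{6pt}

Given two such random sets, apply the lemma to a subset of $Y$ and to its complement. It follows that some member of the first support is disjoint from some member of the second.

\vspace{6pt}
{\noindent\bf Pippenger's Theorem (see \cite{PS}).} Fix $g\geq2$. Consider a sequence of $g$-uniform hypergraphs on $N\to\infty$ vertices in which every degree is $(1+o(1))\Delta$, where $\Delta>0$, and every pair of vertices lies in $o(\Delta)$ edges. Then the vertices can be covered by $(1+o(1))N/g$ edges.

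\section{Weighted shifting and the proof of Theorem \ref{main}}

In this section $d$ is larger than a suitable absolute constant.

For $i<j$, the {\it shift} $S_{ij}$ replaces $j$ by $i$ in every member of a family that contains $j$ but not $i$, unless the resulting set is already a member. It preserves the size of the family and the intersecting property \cite{EKR}. A family is {\it initial outside $X$} if it is fixed by all $S_{ij}$ with $i,j\notin X$.

Given $X\subset[n]$, list $[n]\setminus X$ as $z_1<z_2<\cdots$ and put $Z_\ell=\{z_i\colon i\leq\ell\}$. Call a set $A$ {\it sparse} if $|A\cap Z_\ell|\leq\ell/2$ for all $\ell>20d$. The next lemma is a variant of the junta approximation of shifted families due to Frankl and Kupavskii \cite{FK}.

\begin{lem}\label{junta}
Let $\hg\subset2^{[n]}$ be intersecting and initial outside $X$, and put $Y=X\cup Z_{20d}$. Then any two sparse members of $\hg$ meet in $Y$. Moreover, if $p\leq1/16$, then a uniformly random $k$-set, and also a random set with law $\mu$, fails to be sparse with probability at most $p^{5d}$.
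\end{lem}

\begin{proof}
Two sparse members $A,B$ that do not meet in $Y$ have the following property: every common element is some $z_\ell$ with $|A\cap Z_\ell|+|B\cap Z_\ell|\leq\ell$. Among all pairs in $\hg$ with this property choose one with $|A\cap B|$ minimal, and let $z_\ell$ be its first common element. Since $z_\ell$ is counted twice, some $z_i$ with $i<\ell$ lies in neither set. Replacing $z_\ell$ by $z_i$ in $A$ gives a pair in $\hg$ with the same property and a smaller intersection, a contradiction.

Both random sets contain a given set $T$ with probability at most $p^{|T|}$. So the failure probability is at most $\sum_{\ell>20d}2^\ell p^{\ell/2}\leq\sum_{\ell>20d}p^{\ell/4}\leq p^{5d}$.
\end{proof}

The method of {\it shifting ad extremis} of Frankl and Wang \cite{FW} is to apply shifts for as long as the degree condition survives. A shift can double a degree, which is a problem when $p$ is close to $1/d$. We get around it by working with weighted families that are also monotone.

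\begin{prop}\label{reduction}
Let $\hf\subset\binom{[n]}{k}$ be intersecting with $\varrho(\hf)\leq\frac1d$ and $|\hf|\geq2p^{d+1}\binom nk$, where $\log(1/p)\leq\log^3d$. Then there is an intersecting random subset $\F$ of some set $Y$ such that
\[
\varrho(\F)\leq\frac{1+3d^{-1/2}}{d},\qquad|Y|\leq\min\{d^4,\,5d\,\E|\F|\},\qquad K(\F)\leq\log\frac{4\binom nk}{|\hf|}.
\]
\end{prop}

\begin{proof}
Note that $p\leq1/d$. For $A\subset[n]$ let $f_0(A)$ be the proportion of the $k$-subsets of $A$ that belong to $\hf$, with $f_0(A)=0$ if $|A|<k$. Let $\xi$ be binomial with parameters $n,p$. Its mean $k$ is a median, so
\[
\delta:=\sum_Af_0(A)\mu(A)=\Pr(\xi\geq k)\frac{|\hf|}{\binom nk}\geq\frac{|\hf|}{2\binom nk}\geq p^{d+1}.
\]
A random set with law $f_0\mu/\delta$ is obtained by conditioning on $\xi\geq k$ and adding $\xi-k$ random elements to a uniformly random member of $\hf$. Since $\E(\xi-k\mid\xi\geq k)\leq\E|\xi-k|\leq\sqrt k$, this set contains any given element with probability at most
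\[
\frac1d+\frac{\sqrt k}{n-k}\leq\rho:=\frac1d+2d^{-3/2}.
\]

For $f\colon2^{[n]}\to[0,1]$ put $x_v=\delta^{-1}\sum_{A\ni v}f(A)\mu(A)$. Call $f$ {\it admissible} if $\{A\colon f(A)>0\}$ is intersecting, $\sum_Af(A)\mu(A)=\delta$, and $x_v\leq\rho$ for all $v$. The admissible functions form a compact set containing $f_0$. Choose an admissible $f$ that minimizes $\sum_Af(A)^2\mu(A)$ and, subject to this, minimizes $\sum_vvx_v$. Define
\[
X=\{v\colon x_v>p+(\rho-p)/3\}.
\]
We abbreviate $A\cup\{v\}$ to $A+v$.

\begin{claim}\label{monotone}
If $v\notin X$ and $v\notin A$, then $f(A+v)\geq f(A)$.
\end{claim}
\begin{proof}
Otherwise decrease $f(A)$ by $\epsilon/\mu(A)$ and increase $f(A+v)$ by $\epsilon/\mu(A+v)$. Among the numbers $x_u$ only $x_v$ changes, and $x_v<\rho$. So for small $\epsilon>0$ the new function is admissible. The sum $\sum f^2\mu$ changes by $2\epsilon(f(A+v)-f(A))+O(\epsilon^2)<0$, a contradiction.
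\end{proof}

\begin{claim}
The family $\{A\colon f(A)>0\}$ is initial outside $X$.
\end{claim}
\begin{proof}
Let $i<j$ lie outside $X$. For every $A\subset[n]\setminus\{i,j\}$ with $f(A+j)>f(A+i)$, interchange these two values. This applies $S_{ij}$ to the family and preserves $\sum f\mu$ and $\sum f^2\mu$. It increases $x_i$ and decreases $x_j$ by the same amount $y\geq0$, and leaves the other $x_v$ unchanged. By Claim \ref{monotone}, applied to $i$ and to $j$,
\[
y\leq\frac1\delta\sum_{A\not\ni j}\mu(A+j)\bigl(f(A+j)-f(A)\bigr)=\frac{x_j-p}{1-p}\leq\frac23(\rho-p).
\]
Hence $x_i+y\leq\rho$ and the new function is admissible. The minimality of $\sum vx_v$ forces $y=0$, so no interchange took place.
\end{proof}

Let $\G$ have law $f\mu/\delta$. As $f\leq1$, we have $K(\G)\leq\log(1/\delta)\leq(d+1)\log^3d$. Since $\rho-p\geq2d^{-3/2}$ and $\rho\leq2/d$, each $v\in X$ contributes at least $1/(9d^2)$ to the sum in \eqref{entropy}. Therefore the set $Y$ of Lemma \ref{junta} satisfies $|Y|\leq9d^2(d+1)\log^3d+20d\leq d^4$.

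The probability that $\G$ is not sparse is at most $p^{5d}/\delta\leq d^{-3}$. Let $\F$ be $\G\cap Y$ conditioned on $\G$ being sparse. It is intersecting by Lemma \ref{junta}, and $\varrho(\F)\leq\rho/(1-d^{-3})\leq(1+3d^{-1/2})/d$. Its law is at most $2/\delta$ times the measure $\mu$ on $2^Y$, so $K(\F)\leq\log(2/\delta)$, as required.

Finally, each $v\in X$ lies in $\F$ with probability at least $\rho/3-d^{-3}\geq1/(4d)$, so $|X|\leq4d\,\E|\F|$. Also $\E|\F|\geq20$ by \eqref{basic}. Hence $|Y|\leq5d\,\E|\F|$.
\end{proof}

Next we split $\F$ into a kernel of small entropy and a spread remainder, using the peeling procedure of Kupavskii and Zakharov \cite{KZ}. Two remainders cannot be responsible for an intersection, and this limits their size.

\begin{prop}\label{kernel}
Let $\F$ be an intersecting random subset of $Y$, where $|Y|\leq d^4$. Put $r=\E|\F|$, $\eta=\log^{-3}d$, $R=\log^5d$ and $D=(1-\eta)/\varrho(\F)$. There are sets $S_1,S_2,\ldots$ and an index $\I$, determined by $\F$, such that $S_\I\subset\F$ and the numbers $a=\E|S_\I|$ and $b=r-a$ satisfy
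\begin{align}\label{ineq-kernel}
H(\I)\leq1+a\log R,\qquad b^2\leq r(r-D).
\end{align}
\end{prop}

\begin{proof}
Let $\hg_1$ be the support of $\F$. While $\hg_i\neq\emptyset$, choose a set $S_i$ maximizing $R^{|S|}\Pr(S\subset\F\in\hg_i)$ over all $S$. Let $\hf_i$ consist of the members of $\hg_i$ that contain $S_i$, and put $\hg_{i+1}=\hg_i\setminus\hf_i$. Define $\I$ by $\F\in\hf_\I$.

Write $g_i=\Pr(\F\in\hg_i)$. Comparing $S_i$ with $\emptyset$ gives $\Pr(\I=i)\geq R^{-|S_i|}g_i$. Hence
\[
H(\I)\leq a\log R+\sum_i(g_i-g_{i+1})\log\frac1{g_i}\leq a\log R+\int_0^1\log\frac1x\,dx=a\log R+1.
\]
Comparing $S_i$ with its supersets shows that, given $\I=i$, the set $\F\setminus S_i$ is $R$-spread.

Let $(\G,\J)$ be an independent copy of $(\F,\I)$.

\begin{claim}\label{cl-disjoint}
$\Pr(\F\cap S_\J=\emptyset\text{ and }\G\cap S_\I=\emptyset)\leq\eta$.
\end{claim}
\begin{proof}
Condition on $\I=i$ and $\J=j$. The two events are then independent, so it suffices to show that one of them has probability at most $\eta$. Suppose not. After conditioning on them as well, $\F\setminus S_i$ and $\G\setminus S_j$ are $\eta R$-spread, and $\eta R=\log^2d\geq C_0\log(d^4)$. The Spread Lemma provides $F\in\hf_i$ and $G\in\hf_j$ with $F\cap S_j=G\cap S_i=\emptyset$ and $(F\setminus S_i)\cap(G\setminus S_j)=\emptyset$. Then $F\cap G=\emptyset$, a contradiction.
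\end{proof}

Put $x_v=\Pr(v\in\F)$ and $b_v=\Pr(v\in\F\setminus S_\I)$. Outside the event in Claim \ref{cl-disjoint}, some element of $\F\cap\G$ lies in $S_\I\cup S_\J$. Counting such elements, and summing over the $v$ with $x_v>0$, we get
\[
1-\eta\leq\sum_v(x_v^2-b_v^2)\leq\varrho(\F)\sum_v\left(x_v-\frac{b_v^2}{x_v}\right)\leq\varrho(\F)\left(r-\frac{b^2}{r}\right).
\]
The last step is the Cauchy--Schwarz inequality. This proves \eqref{ineq-kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hf$ be intersecting with $\varrho(\hf)\leq\frac1d$. Since $\varphi$ is decreasing, we may assume $p=d^{-\gamma}$. We must show that $|\hf|\leq d^{(\varphi(\gamma)+O(\sqrt\epsilon))d}\Lambda$, where $\epsilon=6\log\log d/\log d$.

If $\gamma>\log^2d$, then $|\hf|\leq2d^2\Lambda$ by Theorem \ref{quasi}, whose proof in Section 4 uses only Lemma \ref{junta} from this section. If $|\hf|<2p^{d+1}\binom nk$, then $|\hf|<2e^{d+1}\Lambda$ by \eqref{binom}. In the remaining case take $\F$ and $Y$ from Proposition \ref{reduction} and apply Proposition \ref{kernel}. Note that $D\geq(1-2\eta)d$. Put
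\[
\B=\F\setminus S_\I,\qquad L=(\gamma-\epsilon)\log d=\log\frac1p-6\log\log d,\qquad M=\min\{L,\log d\}.
\]
Since $H(\F)\leq H(\I)+H(\B)$, \eqref{defK} and \eqref{ineq-kernel} give
\[
K(\F)\geq K(\B)+a\log\frac{1-p}{Rp}-1\geq K(\B)+a(L+1)-1.
\]
By \eqref{defK}, \eqref{entropy}, $|Y|\leq5dr$ and $b\log(r/b)\leq a$,
\[
K(\B)\geq b\log\frac1p-b\log\frac{5edr}{b}\geq b(L-\log d)-a.
\]
As also $K(\B)\geq0$, we have $K(\B)\geq b(L-M)-a$. Consequently,
\begin{align}\label{linear}
K(\F)+1\geq rL-bM.
\end{align}

The second inequality in \eqref{ineq-kernel} implies $\sqrt{b^2+D^2/4}\leq r-D/2$. So by Cauchy--Schwarz,
\[
bM+\frac D2\sqrt{L^2-M^2}\leq L\sqrt{b^2+D^2/4}\leq L\left(r-\frac D2\right).
\]
Together with \eqref{linear} this yields
\[
K(\F)+1\geq\frac D2\left(L+\sqrt{L^2-M^2}\right).
\]
The function $\sqrt{x^2-1}$ is concave on $[1,\infty)$, so
\[
\frac{\sqrt{L^2-M^2}}{\log d}=\sqrt{\max\{(\gamma-\epsilon)^2-1,0\}}\geq\sqrt{\gamma^2-1}-\sqrt{2\epsilon+\epsilon^2}.
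\]
Using $\eta\gamma\leq1/\log d$ we obtain $K(\F)\geq(\gamma-\varphi(\gamma)-O(\sqrt\epsilon))\,d\log d$. Finally, by Proposition \ref{reduction} and \eqref{binom},
\[
|\hf|\leq4e^{-K(\F)}\binom nk\leq4e^{d+1}d^{\gamma(d+1)}e^{-K(\F)}\Lambda\leq d^{(\varphi(\gamma)+O(\sqrt\epsilon))d}\Lambda.\qedhere
\]
\end{proof}

\section{Pencils, covers and the proof of Theorem \ref{lower}}

The proof above suggests what an extremal family should look like. A proportion $x$ of each edge should be chosen almost freely, and the edges should have size about $d/(1-x^2)$. As in the construction of Erd\H{o}s and Lov\'asz \cite{EL}, the free parts will be transversals of the rigid parts.

Fix a prime $q$ and integers $w>u\geq1$ with $w\geq3$, and put $g=\binom w2-\binom u2$. All asymptotics refer to $d\to\infty$ with these numbers fixed. Let $m=q^{s-1}$ be the largest power of $q$ not exceeding $d/\log d$, and let $N$ be the least prime with $N\geq wd/m$. Then $N\to\infty$, $\log m=(1+o(1))\log d$ and, by the prime number theorem,
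\begin{align}\label{scale}
d\leq Nm/w=(1+o(1))d.
\end{align}

The affine space $\mathbb F_q^s$ has $qm$ points, each on $\Delta=(q^s-1)/(q-1)$ lines. Its set $\hl$ of lines has size $m\Delta$. A {\it pencil} is the set of all lines through a point. A {\it cover} is a set of exactly $\Delta$ lines whose union is the whole space. Every pencil shares a line with every pencil and with every cover.

\begin{lem}\label{covers}
There are at least $d^{(1-o(1))\Delta}$ covers. A uniformly random cover, and also a uniformly random pencil, contains a given line with probability $1/m$.
\end{lem}

\begin{proof}
Keep each line independently with probability $\log^2\Delta/\Delta$. By Chernoff's bound, with probability at least $1/2$ every point lies on $(1+o(1))\log^2\Delta$ kept lines. Two points lie on only one line, so by Pippenger's Theorem the space is then the union of $(1+o(1))m<\Delta$ kept lines. There are more than $\Delta$ kept lines, so some cover is kept entirely. Thus the expected number of kept covers is at least $1/2$, and there are at least $\frac12(\Delta/\log^2\Delta)^\Delta$ covers. The second assertion holds because the affine group is transitive on $\hl$.
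\end{proof}

The second ingredient is an approximate version of the difference families used by Wilson \cite{W} to decompose complete graphs.

\begin{lem}\label{outer}
There are an integer $t=(1+o(1))N/(2g)$, a set $V$ of size $tN$, and sets $U_i\subset E_i\subset V$ for $i\in\mathbb Z_N$ such that
\begin{itemize}
\item[(i)] the $E_i$ are distinct, $|E_i|=tw$, $|U_i|=tu$, and every element of $V$ lies in exactly $w$ of the $E_i$;
\item[(ii)] for all $i,j$, some element of $E_i\cap E_j$ lies outside $U_i\cap U_j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph on $[w]$ formed by the $g$ pairs not contained in $[u]$. It is connected. Call an injection $\psi\colon[w]\to\mathbb Z_N$ {\it good} if $\psi(1)=0$ and the $g$ classes $\pm(\psi(a)-\psi(a'))$, $aa'\in\Gamma$, are distinct. There are $(1-o(1))N^{w-1}$ good maps.

Form the $g$-uniform hypergraph on $(\mathbb Z_N\setminus\{0\})/\pm$ whose edges are the sets of $g$ classes arising from good maps. Each edge arises from at most $2^gg!$ maps. Multiplication by non-zero residues acts transitively on the vertices, so the hypergraph is regular of degree $\Theta(N^{w-2})$. Prescribing the differences on two edges of $\Gamma$ imposes two independent linear conditions on $\psi$, so two vertices lie in $O(N^{w-3})$ edges. By Pippenger's Theorem there are $t=(1+o(1))N/(2g)$ good maps $\psi_1,\ldots,\psi_t$ whose classes cover all vertices.

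Put $V=[t]\times\mathbb Z_N$ and
\[
E_i=\{(\ell,i-\psi_\ell(a))\colon\ell\in[t],\ a\in[w]\},\qquad U_i=\{(\ell,i-\psi_\ell(a))\colon\ell\in[t],\ a\in[u]\}.
\]
Then (i) holds, the $E_i$ being distinct because $N$ is a prime larger than $w$. Part (ii) is clear for $i=j$. For $i\neq j$ write $i-j=\psi_\ell(a)-\psi_\ell(a')$ with $aa'\in\Gamma$. The element $(\ell,i-\psi_\ell(a))=(\ell,j-\psi_\ell(a'))$ is as required, since $a>u$ or $a'>u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $Y=V\times\hl$, and let $\hh$ consist of all sets $\bigcup_{v\in E_i}(\{v\}\times P_v)$, where $i\in\mathbb Z_N$, $P_v$ is a cover for $v\in U_i$, and $P_v$ is a pencil for $v\in E_i\setminus U_i$. By Lemma \ref{outer}(ii), $\hh$ is intersecting. Its members have size
\[
r=tw\Delta=(\sigma+o(1))d,\qquad\text{where }\sigma=\frac{w^2}{2g}\cdot\frac q{q-1}>1.
\]
Different choices give different sets, and every $i$ allows the same number of choices. So by Lemma \ref{covers} and \eqref{scale}, $\hh$ is regular and
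\[
\varrho(\hh)=\frac w{Nm}\leq\frac1d,\qquad|Y|=\frac{rNm}w\leq2dr,\qquad|\hh|\geq d^{(1-o(1))\Delta tu}=d^{(u/w-o(1))r}.
\]

For large $d$ we have $k\geq2r$ and $n-|Y|\geq2d(k-r)$. Identify $Y$ with a subset of $[n]$ and let
\[
\hf=\left\{F\in\binom{[n]}k\colon F\cap Y\in\hh\right\}.
\]
This family is intersecting. An element outside $Y$ lies in a proportion $\frac{k-r}{n-|Y|}\leq\frac1{2d}$ of its members, so $\varrho(\hf)\leq\frac1d$. Furthermore,
\[
\frac{|\hf|}{|\hh|\binom nk}=\prod_{0\leq i<r}\frac{k-i}{n-i}\prod_{r\leq i<|Y|}\left(1-\frac{k-r}{n-i}\right)\geq\left(\frac p2\right)^r\left(1-\frac1{2d}\right)^{2dr}\geq\left(\frac p8\right)^r.
\]
By \eqref{binom} and $p\geq d^{-\gamma}/5$,
\[
|\hf|/\Lambda\geq8^{-r}p^{r-d-1}|\hh|\geq d^{(\sigma u/w-\gamma(\sigma-1)-o(1))d}.
\]

It remains to choose $q,u,w$. If $q,w\to\infty$ and $u/w\to x\in(0,1)$, then $\sigma\to1/(1-x^2)$ and
\[
\frac{\sigma u}w-\gamma(\sigma-1)\to\frac{x-\gamma x^2}{1-x^2}.
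\]
For $\gamma>1$ take $x=2\varphi(\gamma)$. Then $x^2-2\gamma x+1=0$, and the limit is $x/2=\varphi(\gamma)$. For $\gamma=1$ the limit is $x/(1+x)$, which tends to $\varphi(1)$ as $x\to1$. In both cases suitable fixed $q,u,w$ give a value above $\varphi(\gamma)-\varepsilon/2$.
\end{proof}

{\noindent\bf Remark.} The regular family $\hh$ has density at least $d^{-(1-u/w+o(1))r}$ in $\binom Yr$, and $|Y|/r=(1+o(1))d$. Since $(1-u/w)\sigma\to1/(1+x)$, the constant $\frac12$ in Corollary \ref{regular} is best possible.

\section{Maximum degree results for quasi-polynomial $n/k$}

In this section we prove Theorem \ref{quasi}. It rests on two statements about intersecting random sets whose size is close to the minimum allowed by \eqref{basic}.

Let $\F$ be intersecting with $\varrho(\F)\leq1/D$, and put $x_v=\Pr(v\in\F)$. For $A$ in the support and $v\in A$ define $\theta(v,A)=1-D\Pr(\F\cap A=\{v\})$. Thus
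\begin{align}\label{theta}
\theta(v,A)=(1-Dx_v)+D\Pr\bigl(v\in\F,\ \F\cap(A\setminus\{v\})\neq\emptyset\bigr),
\end{align}
and both terms are non-negative. By \eqref{basic},
\begin{align}\label{excess}
D\,\E(|\F\cap A|-1)\leq|A|-D,
\end{align}
and therefore
\begin{align}\label{sumtheta}
\sum_{v\in A}\theta(v,A)=|A|-D+D\Pr(|\F\cap A|\geq2)\leq2(|A|-D).
\end{align}

To bound the entropy of $\F$ we reveal it in a random order, as in Radhakrishnan's proof of Bregman's theorem \cite{R}. An encoding argument was used for a related problem on intersecting families by Zakharov \cite{Z}.

\begin{prop}\label{lowentropy}
Let $\F$ be an intersecting random subset of an $m$-element set $Y$, where $m\geq2$, and suppose that $\varrho(\F)\leq1/D$. Then
\[
H(\F)\leq1+\log m+96(\E|\F|-D)\log^2m.
\]
\end{prop}

\begin{proof}
Give the elements of $Y$ independent uniform times in $[0,1]$ and apply the chain rule in the order of these times. This gives
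\[
H(\F)=\sum_{v\in Y}\int_0^1H(\mathbf 1_{v\in\F}\mid W,\F\cap W)\,dt,
\]
where $W$ is independent of $\F$ and contains each element of $Y\setminus\{v\}$ independently with probability $t$. Suppose that we can guess from $\F\cap W$ whether $v\in\F$, with error probability $\epsilon$. By Fano's inequality the integrand is then at most
\begin{align}\label{fano}
\epsilon\log(e/\epsilon)\leq\epsilon\log m+1/m.
\end{align}
Put $\lambda=t/(16\log m)\leq t/4$ and $\pi_v(t)=\Pr(v\in\F,\ \theta(v,\F)>\lambda)$.

\begin{claim}\label{guess}
There is a guess with error probability at most $3\pi_v(t)+1/m$.
\end{claim}
\begin{proof}
Let $\ha$ consist of the members $A$ of the support with $v\in A$ and $\theta(v,A)\leq\lambda$.

If $\Pr(\F\in\ha)<1/(2D)$, always guess $v\notin\F$. The error probability is $x_v$. If $\ha=\emptyset$, then $x_v=\pi_v(t)$. Otherwise $x_v\geq3/(4D)$ by \eqref{theta}, and so $\pi_v(t)>x_v-1/(2D)\geq x_v/3$.

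Now let $\Pr(\F\in\ha)\geq1/(2D)$. For a fixed set $S\subset Y\setminus\{v\}$ put $\omega(S)=D\Pr(v\in\F,\ \F\cap S\neq\emptyset)$. Having observed $\F\cap W=S$, guess $v\in\F$ if and only if $\omega(S)\leq t/4$. By \eqref{theta} the guess is correct whenever $\F\in\ha$. The other members containing $v$ have total probability $\pi_v(t)$.

It remains to consider a value $B$ of $\F$ with $v\notin B$. Every member of $\ha$ meets $B$, so we can partition $\ha$ into classes $\ha_u$, $u\in B$, such that all members of $\ha_u$ contain $u$. Put $z_u=D\Pr(\F\in\ha_u)$. Then $\sum_uz_u\geq1/2$. If $A\in\ha_u$, then $z_u\leq\theta(v,A)\leq\lambda$ by \eqref{theta}. Now
\[
\omega(B\cap W)\geq\sum_{u\in B\cap W}z_u.
\]
The right-hand side is a sum of independent variables with values in $[0,\lambda]$, and its mean is at least $t/2$. By Chernoff's bound it is at most $t/4$ with probability at most $e^{-t/(16\lambda)}=1/m$.
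\end{proof}

By \eqref{sumtheta},
\[
\sum_v\int_0^1\pi_v(t)\,dt\leq16\log m\cdot\E\sum_{v\in\F}\theta(v,\F)\leq32(\E|\F|-D)\log m.
\]
Combining this with \eqref{fano} and Claim \ref{guess} completes the proof.
\end{proof}

The second statement says that if the average size is close to $d+1$, then some edge is almost as heavy as a line of a projective plane.

\begin{prop}\label{atom}
Let $D=d-1/d$. Suppose that $\F$ is intersecting, $\varrho(\F)\leq1/D$, and $|\F|\geq d+1$ always. Put $\beta=\E|\F|-d-1$ and $\alpha=\beta+1/d$. Then $\Pr(\F=A)\geq(1-O(\alpha))/d^2$ for some $A$.
\end{prop}

\begin{proof}
We may assume that $\alpha$ is below a suitable absolute constant. Write $w_A=\Pr(\F=A)$ and $\xi(A,B)=|A\cap B|-1$. Let $\ha$ be the family of $(d+1)$-sets in the support, so that $\Pr(\F\in\ha)\geq1-\beta$. Note that $(|A|-D)/D=1/(d-1)$ for $A\in\ha$.

For $A\in\ha$ let $N(A)=\{B\in\ha\colon|A\setminus B|\leq d/10\}$, and for the other members of the support let $N(A)=\emptyset$. Put
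\[
\kappa(A)=|A|-D-D\sum_{B\in N(A)}w_B\,\xi(A,B).
\]
By \eqref{excess},
\begin{align}\label{far}
0\leq D\sum_{B\notin N(A)}w_B\,\xi(A,B)\leq\kappa(A).
\end{align}

\begin{claim}\label{cl-kappa}
$\E\kappa(\F)=O(\alpha)$.
\end{claim}
\begin{proof}
For $u\neq v$ let $y_{uv}=\Pr(\{u,v\}\subset\F\in\ha)$. Summing over ordered pairs $u\ne v$,
\[
\sum_{A,B\in\ha}w_Aw_B\,\xi(A,B)(\xi(A,B)+1)=\sum_{u\neq v}y_{uv}^2\geq2\sum_{u\neq v}y_{uv}x_ux_v-\Bigl(\sum_vx_v^2\Bigr)^2.
\]
For $A\in\ha$, \eqref{basic} shows that the sum of $x_ux_v$ over $u\neq v$ in $A$ is at least $1-(d+1)/D^2$. Also $\sum_vx_v^2\leq\E|\F|/D=1+O(1/d)$. So the right-hand side is at least $1-O(\alpha)$.

On the other hand, for $A\in\ha$ we split the sum according to whether $B\in N(A)$, and \eqref{far} gives
\[
\sum_{B\in\ha}w_B\,\xi(A,B)(\xi(A,B)+1)\leq(d+1)\frac{|A|-D-\kappa(A)}D+(0.9d+1)\frac{\kappa(A)}D\leq\frac{d+1}{d-1}-\frac{\kappa(A)}{10}.
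\]
Hence $\sum_{A\in\ha}w_A\kappa(A)=O(\alpha)$. For $A\notin\ha$ we have $\kappa(A)\leq3(|A|-d-1)$, so these sets contribute at most $3\beta$.
\end{proof}

Put $\theta'(v,A)=\max\{\theta(v,A)-2/d,\,0\}$.

\begin{claim}\label{cl-theta}
$\sum_{v\in A}\theta'(v,A)\leq2\kappa(A)$ for every $A$ in the support.
\end{claim}
\begin{proof}
Members of $N(A)$ satisfy $\xi(A,B)\geq0.9d$, so \eqref{excess} gives $D\Pr(\F\in N(A))\leq2/d$. By this and \eqref{theta}, $\theta'(v,A)\leq\theta(v,A)-D\Pr(v\in\F\in N(A))$. By the identity in \eqref{sumtheta}, the sum of the right-hand side over $v\in A$ equals
\[
\kappa(A)+D\Pr\bigl(|\F\cap A|\geq2,\ \F\notin N(A)\bigr),
\]
which is at most $2\kappa(A)$ by \eqref{far}.
\end{proof}

Let $\Theta_v=D\sum_{G\ni v}w_G\,\theta'(v,G)$. By Claims \ref{cl-kappa} and \ref{cl-theta},
\[
\E\sum_{v\in\F}\Theta_v=\sum_vx_v\Theta_v\leq2\,\E\kappa(\F)=O(\alpha).
\]
So we can fix $A\in\ha$ with
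\begin{align}\label{choice}
\kappa(A)+\sum_{v\in A}\Theta_v=O(\alpha).
\end{align}
By Claim \ref{cl-theta}, $\theta(v,A)\leq1/2$ for all $v\in A$.

\begin{claim}
$N(A)=\{A\}$.
\end{claim}
\begin{proof}
Suppose that $B\in N(A)$ and $B\neq A$. Put $\ell=|A\setminus B|=|B\setminus A|\leq d/10$ and fix $v\in A\setminus B$. Every $G$ in the support with $G\cap A=\{v\}$ contains some $u\in B\setminus A$. Assign $G$ to one such $u$, and let $z_u$ be $D$ times the total probability assigned to $u$. Then $z:=\sum_uz_u=1-\theta(v,A)\geq1/2$. By \eqref{theta}, $\theta(v,G)\geq z_u$ for every $G$ assigned to $u$. Hence
\[
\Theta_v\geq\sum_uz_u\left(z_u-\frac2d\right)\geq z\left(\frac z\ell-\frac2d\right)\geq\frac12\left(\frac1{2\ell}-\frac1{5\ell}\right)=\frac3{20\ell}.
\]
Summing over $v\in A\setminus B$ gives $\sum_{v\in A}\Theta_v\geq3/20$, which contradicts \eqref{choice}.
\end{proof}

Thus $\kappa(A)=1+1/d-Ddw_A$, and $w_A\geq(1-O(\alpha))/d^2$ by \eqref{choice}.
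\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Let $\hf$ be intersecting with $\varrho(\hf)\leq\frac1d$ and $|\hf|>d^2\Lambda$. Taking $C$ large, we have $p\leq d^{-10}$.

As in \cite{FW}, we may assume that $\hf$ minimizes $\sum_{F\in\hf}\sum_{v\in F}v$ among the intersecting families of the same size with $\varrho\leq\frac1d$. Let $X$ be the set of elements of degree greater than $|\hf|/(2d)$. A shift between two elements outside $X$ preserves the degree condition, so $\hf$ is initial outside $X$.

Let $\G$ be a uniformly random member of $\hf$. By \eqref{binom}, any event is at most $(e/p)^{d+1}$ times as likely for $\G$ as for a uniformly random $k$-set. Suppose that $X$ has a subset $X'$ of size $8d^2$. Then $\E|\G\cap X'|>4d$. However,
\[
\Pr(|\G\cap X'|\geq2d)\leq(8d^2p)^{2d}(e/p)^{d+1}\leq d^{-2},
\]
so $\E|\G\cap X'|\leq2d+8$, a contradiction. Hence the set $Y$ of Lemma \ref{junta} has at most $9d^2$ elements. Moreover, $\G$ fails to be sparse with probability $\zeta\leq p^{5d}(e/p)^{d+1}\leq p^{3d}$.

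Suppose that $A=G\cap Y$ for a sparse $G\in\hf$, and that $|A|\leq d$. Every sparse member of $\hf$ meets $A$, so
\[
1\geq\frac{|A|}d\geq\E|\G\cap A|\geq1-\zeta+(|A|-1)\Pr(A\subset\G).
\]
This gives $|A|\geq2$ and then $\Pr(A\subset\G)\leq\zeta$. There are at most $(9d^2)^d$ such sets $A$. Therefore the family $\hf'$ of sparse members $G$ with $|G\cap Y|\geq d+1$ satisfies $|\hf'|\geq(1-d^{-2})|\hf|\geq\Lambda$.

Let $\F$ be the intersection of $Y$ with a uniformly random member of $\hf'$. Then $\F$ is intersecting, $|\F|\geq d+1$, and $\varrho(\F)\leq1/D$ for $D=d-1/d$. For every $A$ in its support,
\begin{align}\label{weight}
\Pr(\F=A)\leq\frac{\binom{n-|A|}{k-|A|}}{|\hf'|}\leq p^{|A|-d-1}\frac{\Lambda}{|\hf'|}.
\end{align}
Put $\beta=\E|\F|-d-1$. By \eqref{weight} and Proposition \ref{lowentropy},
\[
\beta\log(n/k)\leq H(\F)=O\bigl((1+\beta)\log^2d\bigr).
\]
For large $C$ this gives $\beta=O(\log^2d/\log(n/k))$, and so $\alpha=\beta+1/d$ is as small as we please. Proposition \ref{atom} and \eqref{weight} now yield $|\hf'|\leq(1+O(\alpha))d^2\Lambda$. The same bound follows for $|\hf|$, which proves the theorem.
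\end{proof}

{\noindent\bf Remark.} We have not computed the absolute constants, so for small $d$ our results do not replace Theorem \ref{thm-FW}. Two questions remain open. By Theorems \ref{lower} and \ref{quasi}, the least $x$ for which $c(d,x)\leq3d^2$ grows faster than any power of $d$ and is at most $\exp(O(\log^2d))$; we have not determined its order. We also do not know whether $c(d,x)\leq d^2+d+1$ holds for large $d$ and some quasi-polynomial $x$.

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021), 795--815.
\bibitem{DF} I. Dinur, E. Friedgut, Intersecting families are essentially contained in juntas, Combin. Probab. Comput. 18 (2009), 107--122.
\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961), 313--320.
\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 609--627.
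\bibitem{F78} P. Frankl, On intersecting families of finite sets, J. Combin. Theory Ser. A 24 (1978), 146--161.
\bibitem{FF} P. Frankl, Z. F\"uredi, Finite projective spaces and intersecting hypergraphs, Combinatorica 6 (1986), 335--354.
\bibitem{FK} P. Frankl, A. Kupavskii, Simple juntas for shifted families, arXiv:1901.03816.
\bibitem{FW} P. Frankl, J. Wang, Improved bounds concerning the maximum degree of intersecting hypergraphs, Electron. J. Combin. 31(2) (2024), P2.33; arXiv:2210.11172.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, J. Park, Thresholds versus fractional expectation-thresholds, Ann. of Math. 194 (2021), 475--495.
\bibitem{Fu} Z. F\"uredi, Erd\H{o}s--Ko--Rado type theorems with upper bounds on the maximum degree, Colloq. Math. Soc. J\'anos Bolyai 25 (1981), 177--207.
\bibitem{HLLW} Z. Huang, Z. Liu, L. Lu, T. Wu, Thresholds for the Frankl--Wang $3/7$ conjecture on maximum-degree ratios, arXiv:2607.02589.
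\bibitem{IK} F. Ihringer, A. Kupavskii, Regular intersecting families, arXiv:1709.10462.
\bibitem{KLM} N. Keller, N. Lifshitz, O. Marcus, Sharp hypercontractivity for global functions, arXiv:2307.01356.
\bibitem{KZ} A. Kupavskii, D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024), 109653.
\bibitem{PS} N. Pippenger, J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, J. Combin. Theory Ser. A 51 (1989), 24--42.
\bibitem{R} J. Radhakrishnan, An entropy proof of Bregman's theorem, J. Combin. Theory Ser. A 77 (1997), 161--164.
\bibitem{W} R. M. Wilson, Decompositions of complete graphs into subgraphs isomorphic to a given graph, Congr. Numer. 15 (1976), 647--659.
\bibitem{Z} D. Zakharov, On the size of maximal intersecting families, Combin. Probab. Comput. 33 (2024), 32--49.
\end{thebibliography}

\end{document}
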